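\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}

\title{Sharpness and asymptotics in Kuperberg's functional equation for all semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a faithful $d$-dimensional representation of a compact connected semisimple Lie group $G$. Let $B(x)$ be the generating function of the numbers $\dim\operatorname{Inv}_G(V^{\otimes n})$, and define $A(x)=\sum a_nx^n$ by $B(x)=A(xB(x))$. For the $7$-dimensional representation of $G_2$, Kuperberg showed that $a_n$ counts triangulations of an $n$-gon with internal degrees at least $6$, and he conjectured that the bound $\limsup \sqrt[n]{a_n}\le d/B(1/d)$ is sharp. Scherer proved this and found the leading asymptotic term of $a_n$. We treat every pair $(G,V)$. The $a_n$ are always non-negative integers, and Kuperberg's bound is sharp if and only if $G$ has rank at least two. In that case we give a complete asymptotic expansion of $a_n$, which contains logarithms exactly when the rank is even, and we prove that $A$ is not D-finite. For $G_2$, this replaces Scherer's relative error $\oh(n^{-1}\log n)$ by an explicit term of order $n^{-1}$ and shows that the first logarithm occurs at order $n^{-5}$. The non-D-finiteness follows from a general criterion: if two convergent series related by $B(x)=A(xB(x))$ are both D-finite, then they are algebraic.
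\end{abstract}

\section{Introduction}

\subsection{Motivation from representation theory}

Let $G$ be a non-trivial compact connected semisimple group of unitary operators on a finite-dimensional space $V$, with no non-zero fixed vector. Every non-trivial representation of a complex semisimple Lie algebra gives such a pair $(G,V)$, once we discard the ideals that act trivially and the trivial summands (see Remark~\ref{rem-hyp}). We write
\[
d=\dim V,\qquad r=\operatorname{rank}G,\qquad \alpha=\tfrac12\dim G,
\]
and we let $p$ be the number of scalar operators in $G$. Thus $\alpha=3/2$ if $r=1$, and $\alpha\ge3$ if $r\geq2$. Moreover, $\alpha$ is an integer exactly when $r$ is even.

Put $b_n=\dim\operatorname{Inv}_G(V^{\otimes n})$ and $B(x)=\sum_{n\ge0}b_nx^n$. We study the series $A(x)=1+\sum_{n\ge1}a_nx^n$ determined by
\begin{equation}\label{eq-main}
B(x)=A(xB(x)).
\end{equation}
In the language of free probability \cite{NS}, the $a_n$ are the free cumulants of the character of $V$ under Haar measure. Both $b_n$ and $a_n$ vanish unless $p\mid n$. Along the multiples of $p$, one has $b_n\sim Kd^nn^{-\alpha}$ with an explicit constant $K>0$; see \cite{Biane,TZ} and \eqref{eq-K} below. With $y(x)=xB(x)$, set
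\[
B_0=B(1/d),\qquad \rho=\frac{d}{B_0},\qquad\text{and, if $r\ge2$,}\qquad \theta=\frac{B_0}{y'(1/d)}\in(0,1).
\]

For the $7$-dimensional representation of $G_2$, Kuperberg \cite[Section 8]{Kup} used his basis of webs to show that $a_n$ is the number of triangulations of an $n$-gon whose internal vertices all have degree at least $6$. He deduced that $\limsup\sqrt[n]{a_n}\le\rho$ and conjectured equality. Scherer confirmed the conjecture in the following strong form.

\begin{theorem}[Scherer {\cite[Theorem 1.2]{Sch}}]\label{thm-scherer}
For the $7$-dimensional representation of $G_2$,
\[
\rho=\frac{5\pi}{8575\pi-15552\sqrt3},\qquad K=\frac{4117715\sqrt3}{864\pi},\qquad
a_n=M\frac{\rho^n}{n^7}\left(1+\oh\left(\frac{\log n}{n}\right)\right),
\]
with an explicit constant $M\approx1721.0$. In particular, $A$ is not algebraic.
\end{theorem}

One other case has been studied, under a different name. For the defining representation of $Sp(4)$, the $a_n$ count connected $3$-noncrossing matchings. These are the skeleton matchings of RNA combinatorics, whose asymptotics were analyzed by Zhao \cite{Zhao19,Zhao26}. The extension to $k$-noncrossing matchings with $k\ge4$ is posed as a problem in \cite[Section 4.5.2]{Zhao19}.

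Two features of the proof of Theorem~\ref{thm-scherer} are special to $G_2$. The inequality $a_n\geq0$ comes from a basis of planar diagrams. The analytic continuation of $A$ comes from a hypergeometric formula for $B$ \cite{BTWZ}, together with numerical inequalities. We replace both by arguments that apply to every pair $(G,V)$. Recall that a series is \emph{D-finite} if it satisfies a non-zero linear differential equation with polynomial coefficients.

\begin{theorem}\label{thm-main}
Let $G$ and $V$ be as above.
\begin{enumerate}
\item[\normalfont(a)] \textbf{Positivity.} For $n\geq1$, $a_n$ is the number of prime words of length $n$ in the Littelmann paths of $V$ (Section~\ref{sec-words}). In particular, $0\le a_n\le b_n$.

\item[\normalfont(b)] \textbf{Sharpness.} We have $\limsup\sqrt[n]{a_n}\le\rho$, with equality if and only if $r\ge2$.

\item[\normalfont(c)] \textbf{Asymptotic expansion of $a_n$.} Suppose that $r\ge2$. There are polynomials $P_j$, with $P_0=1$, such that as $n\to\infty$ through the multiples of $p$,
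\begin{equation}\label{eq-expansion}
a_n\sim K\theta^\alpha\,\frac{\rho^n}{n^\alpha}\sum_{j\ge0}\frac{P_j(\log n)}{n^j}.
\end{equation}
If $r$ is odd, every $P_j$ is constant. If $r$ is even, then $\deg P_j\le j/(\alpha-2)$, with equality whenever $\alpha-2$ divides $j$, and the leading coefficient of $P_{\alpha-2}$ is
\begin{equation}\label{eq-firstlog}
-\binom{2\alpha-2}{\alpha-1}\frac{K\theta^{\alpha-1}}{pB_0}.
\end{equation}

\item[\normalfont(d)] \textbf{D-finiteness.} The series $A$ is D-finite if and only if $r=1$, and in that case it is algebraic.
\end{enumerate}
\end{theorem}

A formula for $P_1$ when $\alpha>3$ is given in \eqref{eq-P1}. For Kuperberg's triangulations we obtain the following, which shows that the true order of the error in Theorem~\ref{thm-scherer} is $1/n$.

\begin{corollary}\label{cor-G2}
For the $7$-dimensional representation of $G_2$, we have $\theta=12/(7(\rho-5))$ and $M=K\theta^7$. There are constants $c_1,\dots,c_5$ such that
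\[
a_n=M\frac{\rho^n}{n^7}\left(1+\frac{c_1}{n}+\dots+\frac{c_4}{n^4}+\frac{c_5-77\rho(\rho-5)M\log n}{n^5}+\oh\left(\frac{\log n}{n^6}\right)\right),
\]
where
\[
c_1=28\left(1-\frac{5(11-\rho)}{3(\rho-5)^2}\right)\approx-30.80.
\]
The sequence $(a_n)$ satisfies no non-trivial linear recurrence with polynomial coefficients.
\end{corollary}

\subsection{A criterion for D-finiteness}

When $r$ is odd, the expansion \eqref{eq-expansion} has a shape that is compatible with a linear recurrence, so part (d) needs a separate argument. We derive it from a statement about \eqref{eq-main} that does not involve representation theory.

\begin{theorem}[Criterion for D-finiteness]\label{thm-criterion}
Let $A$ and $B$ be complex power series with constant term $1$ and positive radii of convergence, related by \eqref{eq-main}. If $A$ and $B$ are both D-finite, then both are algebraic.
\end{theorem}

For example, if the moments and the free cumulants of a compactly supported probability measure on $\RR$ both satisfy linear recurrences with polynomial coefficients, then the Cauchy transform of the measure is algebraic. The closest results we know concern multiplicative inverses. Harris and Sibuya \cite{HS} proved that $f'/f$ is algebraic when $f$ and $1/f$ are D-finite, and Singer \cite{Singer} extended this using differential Galois theory, which is also our tool.

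\subsection{Structure of the paper}

In \textbf{Section~\ref{sec-criterion}}, we prove Theorem~\ref{thm-criterion}. That section can be read independently of the rest.

In \textbf{Section~\ref{sec-sharp}}, we prove parts (a) and (b) of Theorem~\ref{thm-main}. The factorization of words used there extends Duchon's decomposition of generalized Dyck words into factor-free words \cite{Duchon} from the half-line to a Weyl chamber. Given positivity, the argument for equality in (b) is that of Scherer's sharpness criterion \cite{Sch}.

In \textbf{Section~\ref{sec-asym}}, we prove parts (c) and (d) and Corollary~\ref{cor-G2}, and we give further examples. As in \cite{Sch}, we invert $y$ near its singularity and apply singularity analysis. The main new point is to show, with no formula for $B$ at hand, that $A$ has no unexpected singularities on its circle of convergence.

The \textbf{Appendix} states the transfer results that we use.

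\section{Proof of the D-finiteness criterion}\label{sec-criterion}

\subsection{Preliminary lemmas}

Throughout the paper we write
\begin{equation}\label{eq-CZ}
C(z)=\frac{B(1/z)}{z},\qquad Z(w)=\frac{A(w)}{w}.
\end{equation}
Equation \eqref{eq-main} says that $Z(C(z))=z$. Choose $\epsilon>0$ so that $Z$ maps $\{|w|<\epsilon\}$ biholomorphically onto a neighborhood of $\infty$, with inverse $C$.

In this section we assume that $C$ and $Z$ are annihilated by non-zero linear differential operators $L_1$ and $L_2=\sum_je_j(w)\partial_w^j$ with polynomial coefficients. We also assume, aiming at a contradiction, that $C$ is transcendental. Fix a disk $U\subset\CC$ inside the above neighborhood of $\infty$ that contains no singular point of $L_1$. Note that $C'$ does not vanish on $U$.

\begin{lemma}\label{lem-family}
There is a function $F(t,z)$ on $\CC\times U$, with $F(0,z)=C(z)$ and $\partial_tF\not\equiv0$, such that every $F(t,\cdot)$ is non-constant and has all its local inverses annihilated by $L_2$. It has one of the following forms, with the $h_k$ holomorphic on $U$:
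\begin{enumerate}
\item[\normalfont(1)] $F=\sum_{k=0}^mt^kh_k(z)$, where $m\ge1$, $h_m\ne0$, and $h_{m-1}$ is non-constant;
\item[\normalfont(2)] $F=\sum_{k=-m}^me^{kt}h_k(z)$, where each $h_k$ with $k\neq0$ is zero or non-constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The solutions of $L_1$ on $U$ generate a Picard--Vessiot extension of $\CC(z)$. Its Galois group acts on the solution space as a linear algebraic group, and every element of the extension fixed by the identity component is algebraic over $\CC(z)$ \cite[Chapter 1]{vdPS}. A connected complex linear algebraic group is generated by its subgroups isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. Since $C$ is transcendental, one such subgroup moves $C$. Parametrize it additively as $(\sigma_t)_{t\in\CC}$, and put $F(t,\cdot)=\sigma_tC$.

For $\mathbb{G}_a$, we have $\sigma_t=\exp(tN)$ with $N$ nilpotent. This gives the form (1), with $h_k=N^kC/k!$ and $\sigma_th_{m-1}=h_{m-1}+mth_m$. For $\mathbb{G}_m$, decomposing $C$ into weight vectors gives the form (2), with $\sigma_th_k=e^{kt}h_k$. All the assertions of non-constancy follow, because each $\sigma_t$ is an automorphism that fixes the constants.

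By the chain rule, the local inverses of a non-constant function $f$ are annihilated by $L_2$ if and only if
\[
\sum_je_j(f)\left(\frac1{f'}\frac{d}{dz}\right)^{j}z=0.
\]
This identity holds for $f=C$, and it is preserved by differential automorphisms over $\CC(z)$.
\end{proof}

\begin{lemma}\label{lem-q}
There is a holomorphic function $q\not\equiv0$ on $U$ such that $\partial_tF=q(z)\,\partial_zF$.
\end{lemma}

\begin{proof}
Suppose that $\partial_zF(t_0,z_0)=0$. Then $w_0=F(t_0,z_0)$ is one of the finitely many singular points of $L_2$. Otherwise a local inverse of $F(t_0,\cdot)$, taken at a point near $z_0$, would extend holomorphically to $w_0$, and $F(t_0,\cdot)$ would be injective near $z_0$.

It follows that $F$ is constant on each irreducible component of the curve $\{\partial_zF=0\}$. No component has the form $\{t_0\}\times U$, since $F(t_0,\cdot)$ is non-constant. Near a generic point, a component is therefore a graph $z=\varphi(t)$, and
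\[
F(t,z)=w_0+(z-\varphi(t))^kF_1(t,z)
\]
with $F_1$ holomorphic and non-vanishing. Along the graph, $\partial_zF$ vanishes to order exactly $k-1$, and $\partial_tF$ vanishes to order at least $k-1$. The meromorphic function $q=\partial_tF/\partial_zF$ thus has no polar curve, so it is holomorphic on $\CC\times U$.

Fix a generic $z$. In case (1), $q(\cdot,z)$ is entire and rational, hence a polynomial. Its degree is zero, because $\deg_t\partial_zF\ge m-1=\deg_t\partial_tF$. In case (2), $q(\cdot,z)$ is likewise a Laurent polynomial in $e^t$. Every power of $e^t$ that occurs in $\partial_tF$ also occurs in $\partial_zF$. Comparing the highest powers and then the lowest powers in $\partial_tF=q\,\partial_zF$ shows that $q$ is independent of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-criterion}}

Choose $z_0\in U$ with $q(z_0)\ne0$. Define $\phi$ near $z_0$ by $\phi'=1/q$ and $\phi(z_0)=0$, and let $E$ be its local inverse. By Lemma~\ref{lem-q}, $F(t-\phi(z),z)$ does not depend on $z$. Hence
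\[
F(t,z)=P(t+\phi(z)),\qquad\text{where }P(s)=F(s,z_0).
\]
Here $P$ is a polynomial in $s$ or a Laurent polynomial in $e^s$, and $P'(0)\neq0$ because $C'(z_0)\ne0$.

For small $t$, the function $w\mapsto E(P^{-1}(w)-t)$ is a local inverse of $F(t,\cdot)$, so it is annihilated by $L_2$. The translates $E(\cdot-t)$ therefore span a finite-dimensional space of functions on a small disk. This space contains all derivatives of $E$. Thus $E$ satisfies a linear differential equation with constant coefficients, and it is an exponential polynomial. In particular, it is entire. Taking $t=0$ gives
\begin{equation}\label{eq-param}
Z(P(s))=E(s)\qquad\text{for $s$ near $0$}.
\end{equation}

Suppose that $P$ is a polynomial. The component of $\{|P|<\epsilon\}$ containing $0$ contains a zero of $P$. By the identity theorem, \eqref{eq-param} holds on this component. At the zero, the left side has a pole and the right side does not, which is a contradiction.

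Suppose instead that $P(s)=\tilde P(e^s)$, with $\tilde P$ a Laurent polynomial. Let $\Omega$ be the component of $\{|\tilde P|<\epsilon\}$ in the Riemann sphere that contains $1$. It contains a zero $v_1$ of $\tilde P$. The function $Z\circ\tilde P$ is meromorphic on $\Omega$ with a pole at $v_1$, and it agrees with the continuation of $E(\log v)$ along every path from $1$ in $\Omega\setminus\{0,\infty\}$. Since $E$ is entire, $v_1$ must be $0$ or $\infty$. A branch of $E(\log v)$ is then single-valued around $v_1$, so $E$ has period $2\pi i$. An exponential polynomial with this period is a Laurent polynomial in $e^s$. Now \eqref{eq-param} parametrizes the graph of $Z$ by rational functions of $e^s$. Hence $Z$ and $C$ are algebraic, again a contradiction.

We conclude that $C$ is algebraic, and so are $Z$, $A$ and $B$. \qed

\begin{example}
The pole of $Z$ at the origin is essential. The series $y(x)=e^x-1$ and its inverse $\log(1+w)$ are D-finite and transcendental. In this case $A(w)=w/\log(1+w)$, which is not D-finite.
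\end{example}

\section{Positivity and sharpness}\label{sec-sharp}

From now on, $A$ and $B$ are the series attached to $(G,V)$. We fix a maximal torus $T\subset G$ with Weyl group $W$, and we let $\chi$ be the character of $V$. We write $\tau=1/\rho=y(1/d)$.

\subsection{Outline of the proof}

\begin{enumerate}
\item[(1)] We write $b_n$ as a one-dimensional integral, up to an exponentially small error. This gives the singular expansion of $C$ at $z=d$.
\item[(2)] We show that invariant words in the Littelmann paths of $V$ factor uniquely into prime words. This proves part (a), and the convergence of $A$ at $\tau$.
\item[(3)] We use the expansion of $C$ to decide whether $A$ is singular at $\tau$. This proves part (b).
\end{enumerate}

\subsection{Asymptotics of $(b_n)$}

Identify $T$ with $\RR^r/2\pi\mathbb{Z}^r$, so that weights and roots are integral linear forms. Let $Q(X)=\frac1{2d}\sum_\mu\mu(X)^2$, summed over the weights of $V$ with multiplicity. This form is positive definite because $V$ is faithful. Put
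\begin{equation}\label{eq-K}
K=\frac{p}{|W|(2\pi)^r}\int_{\RR^r}e^{-Q(X)}\prod_{\nu>0}\nu(X)^2\,dX,
\end{equation}
where $\nu$ runs over the positive roots. Since $Q$ and the roots have rational coefficients, $K\pi^{r/2}$ is a positive algebraic number.

The next proposition is a form of the saddle-point estimates of \cite{Biane,TZ}. We include a proof because we need the amplitude $\gamma$ to be analytic. The deformation of the contour is standard for complex phases; see \cite{PW}.

\begin{proposition}\label{prop-b}
There are $\delta,\kappa\in(0,1)$ and a function $\gamma(s)=\sum_j\gamma_js^j$, holomorphic near $\{|s|\le\delta\}$, such that $\gamma_0=K/(p\Gamma(\alpha))$ and
\begin{equation}\label{eq-bint}
\frac{b_n}{d^n}=\Bigl(\sum_{\zeta^p=1}\zeta^n\Bigr)\int_0^\delta(1-s)^ns^{\alpha-1}\gamma(s)\,ds+\oh(\kappa^n).
\end{equation}
\end{proposition}

\begin{proof}
By the Weyl integration formula, $b_n=\int_T\chi^n\,d\lambda$, where
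\[
d\lambda=J(X)\,dX,\qquad J(X)=\frac1{|W|(2\pi)^r}\prod_{\nu>0}4\sin^2\frac{\nu(X)}2.
\]
We have $|\chi|=d$ only at the $p$ scalars $\zeta\cdot\mathrm{Id}$ with $\zeta^p=1$. Translation by such a scalar preserves $J$ and multiplies $\chi$ by $\zeta$. It therefore suffices to treat the integral over $\mathcal{E}=\{X\in\RR^r:Q(X)\le\delta\}$, for small $\delta$.

The weights of $V$ sum to zero, since $G$ is semisimple. Hence $\phi=1-\chi/d$ satisfies $\phi(X)=Q(X)+\oh(|X|^3)$. By the holomorphic Morse lemma, there is a local biholomorphism $\Psi(X)=X+\oh(|X|^2)$ of $\CC^r$ with $\phi\circ\Psi=Q$. At the points $(1-\ell)X+\ell\Psi(X)$, with $X\in\partial\mathcal{E}$ and $0\le\ell\le1$, we have $\phi=\delta+\oh(\delta^{3/2})$. So $|1-\phi|\le1-\delta/2$ at these points if $\delta$ is small. Stokes' theorem, applied to the closed form $(1-\phi)^nJ\,dX_1\wedge\dots\wedge dX_r$, gives
\[
\int_{\mathcal{E}}(1-\phi)^nJ\,dX=\int_{\mathcal{E}}(1-Q(X))^n\tilde J(X)\,dX+\oh\bigl((1-\delta/2)^n\bigr),
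\]
where $\tilde J=(J\circ\Psi)\det\Psi'$.

The function $\tilde J$ is holomorphic near $0$. Its lowest homogeneous term is $|W|^{-1}(2\pi)^{-r}\prod_{\nu>0}\nu(X)^2$, of degree $2\alpha-r$. Integrate over the level sets $Q=s$. The terms of odd degree cancel, and the term of degree $2\alpha-r+2j$ contributes $\gamma_js^{\alpha-1+j}\,ds$ for some constant $\gamma_j$. By Cauchy's estimates, $\sum\gamma_js^j$ converges near $0$. Integrating the lowest term against $e^{-Q}$ gives $\gamma_0\Gamma(\alpha)=K/p$.
\end{proof}

Integrating term by term, we see that $b_nn^\alpha/d^n$ has an asymptotic expansion in powers of $1/n$ along the multiples of $p$. It begins
\begin{equation}\label{eq-basym}
b_n=K\frac{d^n}{n^\alpha}\left(1+\frac\beta n+\oh(n^{-2})\right),\qquad \beta=\frac{\alpha\gamma_1}{\gamma_0}-\frac{\alpha(\alpha+1)}2.
\end{equation}
In particular, $B_0$ is finite, and $y'(1/d)$ is finite if $r\geq2$.

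Using principal branches, define
\[
\Lambda(\xi)=\begin{cases}(-1)^\alpha\,\xi^{\alpha-1}\log\xi&\text{if $r$ is even},\\[3pt] \dfrac{\pi}{\sin\pi\alpha}\,\xi^{\alpha-1}&\text{if $r$ is odd}.\end{cases}
\]

\begin{corollary}\label{cor-C}
There is a function $R$, holomorphic at $0$, such that for all small $\xi>0$,
\begin{equation}\label{eq-Csing}
1-\rho\,C(d(1+\xi))=\xi R(\xi)-B_0^{-1}\gamma(-\xi)\Lambda(\xi).
\end{equation}
If $r\geq2$, then $R(0)=1/\theta$.
\end{corollary}

\begin{proof}
Insert \eqref{eq-bint} into $C(z)=\sum b_nz^{-n-1}$, with $z=d(1+\xi)$. The error term and the terms with $\zeta\neq1$ give functions holomorphic at $\xi=0$. The term $\zeta=1$ gives
\[
\frac1d\int_0^\delta\frac{s^{\alpha-1}\gamma(s)}{s+\xi}\,ds.
\]
Replacing $\gamma(s)$ by $\gamma(-\xi)$ changes this by a function holomorphic at $0$, because $(\gamma(s)-\gamma(-\xi))/(s+\xi)$ is holomorphic in both variables. Next, $\int_0^\delta s^{\alpha-1}(s+\xi)^{-1}ds-\Lambda(\xi)$ is holomorphic at $0$. Indeed, polynomial division reduces this claim to the two formulas
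\[
\int_0^\delta\frac{ds}{s+\xi}=\log(\delta+\xi)-\log\xi,\qquad
\int_0^\delta\frac{s^{-1/2}\,ds}{s+\xi}=\frac{\pi}{\sqrt\xi}-\int_\delta^\infty\frac{s^{-1/2}\,ds}{s+\xi}.
\]
Since $\rho C(d)=1$ and $\rho/d=1/B_0$, we obtain \eqref{eq-Csing}. If $r\ge2$, then $\Lambda(\xi)=o(\xi)$. So $R(0)$ is the derivative of the left side at $0^+$, which is $\rho y'(1/d)/d=1/\theta$.
\end{proof}

\subsection{Prime words}\label{sec-words}

Let $\mathcal{C}$ be the closed dominant Weyl chamber. It is a convex cone, and $\mathcal{C}\cap(-\mathcal{C})=\{0\}$ because $G$ is semisimple.

We use Littelmann's path model \cite{Lit} in the following form. There is an alphabet $\mathcal{L}$ with $d$ letters, each of which is assigned a piecewise linear path from $0$ in the real span of the weights. A word $\bu$ of length $|\bu|$ determines the concatenation of the paths of its letters, whose endpoint we call $\wt\bu$. The word is \emph{dominant} if this entire path lies in $\mathcal{C}$. Then
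\begin{equation}\label{eq-Litt}
\chi(t)=\sum_{\bc\in\mathcal{L}}t^{\wt\bc},\qquad V^{\otimes n}\cong\bigoplus_{\bu\text{ dominant},\ |\bu|=n}V_{\wt\bu},
\end{equation}
where $V_\mu$ is the irreducible representation of highest weight $\mu$. For $\mathcal{L}$ one takes the disjoint union of the sets of Lakshmibai--Seshadri paths of the irreducible summands of $V$. The second formula follows from Littelmann's decomposition rule by induction on $n$.

Call a word \emph{invariant} if it is dominant and has weight $0$. There are $b_n$ invariant words of length $n$. A \emph{factor} of a word is a block of consecutive letters. A word is \emph{reduced} if it has no non-empty invariant factor. It is \emph{prime} if it is non-empty and invariant, and no other non-empty factor of it is invariant.

\begin{lemma}\label{lem-overlap}
\begin{enumerate}
\item[\normalfont(1)] If $\bv$ is invariant, then $\bu\bv\bu'$ and $\bu\bu'$ have the same weight, and one is dominant if and only if the other is.
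\item[\normalfont(2)] If two invariant factors of a word overlap or are adjacent, then their intersection and their union are invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\mathcal{C}+\mathcal{C}\subset\mathcal{C}$. In (2) we may assume that neither factor contains the other, and write them as $\bu\bv$ and $\bv\bu'$. The words $\bu$ and $\bv$ are prefixes of dominant words, so they are dominant. Their weights lie in $\mathcal{C}$ and sum to $0$, so both weights vanish. Thus $\bu$ and $\bv$ are invariant, and so is $\bu\bv\bu'$, by (1).
\end{proof}

\begin{lemma}\label{lem-factor}
Every word can be written uniquely as $\bv_0\bc_1\bv_1\cdots\bc_k\bv_k$, where the $\bv_i$ are invariant words, possibly empty, the $\bc_i$ are letters, and $\bc_1\cdots\bc_k$ is reduced.
\end{lemma}

\begin{proof}
Let the $\bc_i$ be the letters of the word that lie in no invariant factor. The blocks $\bv_i$ between them are invariant by Lemma~\ref{lem-overlap}(2). If $\bc_i\cdots\bc_j$ were invariant, then $\bc_i\bv_i\cdots\bv_{j-1}\bc_j$ would be an invariant factor containing $\bc_i$. So $\bc_1\cdots\bc_k$ is reduced.

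Conversely, take any expression of the stated kind, and suppose that an invariant factor contains some $\bc_i$. Its union with all the $\bv_j$ that it meets is invariant. Deleting these $\bv_j$ leaves a non-empty invariant factor of $\bc_1\cdots\bc_k$, which is impossible. Hence the $\bc_i$ are exactly the letters lying in no invariant factor, and the expression is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Given a non-empty word, keep its first letter and apply Lemma~\ref{lem-factor} to the rest. This writes the word uniquely as $\bc_1\bv_1\cdots\bc_k\bv_k$, with the $\bv_i$ invariant and $\bc_2\cdots\bc_k$ reduced. The word is invariant if and only if $\bp=\bc_1\cdots\bc_k$ is.

If $\bp$ is invariant, then it is prime. Indeed, a proper non-empty invariant factor of $\bp$ would have to be a prefix, and the complementary suffix would then be a non-empty invariant factor of $\bc_2\cdots\bc_k$. Conversely, removing the first letter of a prime word leaves a reduced word.

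Thus the non-empty invariant words are obtained, each exactly once, by choosing a prime word and inserting an invariant word after each of its letters. If $a_k'$ is the number of prime words of length $k$, we get $B(x)=1+\sum_{k\geq1}a_k'x^kB(x)^k$. Comparison with \eqref{eq-main} gives $a_k'=a_k$.
\end{proof}

All coefficients are now known to be non-negative, so $A(y(x))=B(x)$ holds as an equality of convergent sums for $0\le x\le1/d$. In particular, $A(\tau)=B_0$ is finite. For $0<x<1/d$ we also have $A'(y(x))=B'(x)/y'(x)\le1/x$. Therefore
\begin{equation}\label{eq-Aprime}
\text{$A$ and $A'$ converge absolutely on $\{|w|\le\tau\}$, and $|A'|\le d$ there.}
\end{equation}
Moreover, $C$ maps $[d,\infty)$ bijectively onto $(0,\tau]$, with inverse $Z$.

\subsection{Proof of Theorem~\ref{thm-main}(b)}

By \eqref{eq-Aprime}, the radius of convergence of $A$ is at least $\tau$. By Pringsheim's theorem, it equals $\tau$ if and only if $A$ is singular at $\tau$.

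Let $r\ge2$, and suppose that $A$ is holomorphic at $\tau$. Since $C'(d^+)$ is finite, the identity $Z(C(z))=z$ shows that $Z'(\tau)\ne0$. The local inverse of $Z$ then continues $C$ holomorphically to $z=d$. This contradicts \eqref{eq-Csing}, as $\gamma_0\ne0$.

Let $r=1$, so that $\Lambda(\xi)=-\pi\sqrt\xi$. By \eqref{eq-Csing}, the quantity $1-\rho w$, where $w=C(d(1+\xi))$, is a holomorphic function of $\sqrt\xi$ with a simple zero at $0$. Hence $\sqrt\xi$ is a holomorphic function of $w$ near $\tau$, and so is $A(w)=wd(1+\xi)$. The radius of convergence therefore exceeds $\tau$. \qed

\begin{remark}\label{rem-hyp}
Adding a trivial summand to $V$ replaces $C(z)$ by $C(z-1)$, and hence $A(w)$ by $A(w)+w$. It changes neither $\rho$ nor any $a_n$ with $n\ge2$, so nothing is lost by excluding fixed vectors. On the other hand, positivity fails without semisimplicity or connectedness. For $U(1)$ with character $t+t^{-1}$, we have $A(w)=\sqrt{1+4w^2}$. For $\{\pm1\}$ acting on $\CC$, we have $A(w)=(1+\sqrt{1+4w^2})/2$. In both cases $a_4<0$.
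\end{remark}

\section{The asymptotic expansion and non-D-finiteness}\label{sec-asym}

We now prove parts (c) and (d) of Theorem~\ref{thm-main}. In Sections~\ref{sec-renewal}--\ref{sec-coeff} we assume that $r\ge2$. The steps are as follows.

\begin{enumerate}
\item[(1)] \textbf{A renewal identity.} We factor $A(w)-w\chi(t)$ by counting words, and we locate its zeros in $\{|w|\le\tau\}$.
\item[(2)] \textbf{Analytic continuation of $A$.} We deduce that $Z$ avoids the singularities of $C$. This continues $A$ across $\{|w|=\tau\}$, except at $p$ points.
\item[(3)] \textbf{Singular expansion of $A$.} We invert \eqref{eq-Csing} by a convergent series in two variables.
\item[(4)] \textbf{Asymptotic expansion of $(a_n)$.} We transfer this series to the coefficients.
\item[(5)] \textbf{Non-D-finiteness.} We check that $B$ is transcendental and apply Theorem~\ref{thm-criterion}.
\end{enumerate}

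\subsection{A renewal identity}\label{sec-renewal}

Let $\mathcal{H}$ be the set of reduced dominant words, including the empty word. Let $\mathcal{I}$ be the set of reduced words that are not dominant, but whose proper prefixes are all dominant. For $t\in T$, put
\[
H(w,t)=\sum_{\bu\in\mathcal{H}}w^{|\bu|}t^{\wt\bu},\qquad I(w,t)=\sum_{\bu\in\mathcal{I}}w^{|\bu|}t^{\wt\bu}.
\]
The next lemma uses the familiar method of appending a letter to a word that avoids given patterns \cite{GO}.

\begin{lemma}\label{lem-renewal}
As power series in $w$,
\begin{equation}\label{eq-renewal}
H(w,t)\bigl(A(w)-w\chi(t)\bigr)=1-I(w,t).
\end{equation}
\end{lemma}

\begin{proof}
Consider the words $\bh\bc$ with $\bh\in\mathcal{H}$ and $\bc\in\mathcal{L}$. Those that are reduced are exactly the non-empty words of $\mathcal{H}$ and the words of $\mathcal{I}$. One that is not reduced has a prime factor, which must be a suffix. This suffix is unique, since no prime word is a proper factor of another. So $\bh\bc=\bh'\bp$, with a unique $\bh'\in\mathcal{H}$ and a unique prime $\bp$.

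Conversely, let $\bh'\in\mathcal{H}$ and let $\bp$ be prime. Deleting the last letter of $\bh'\bp$ leaves a dominant word, and we claim that it is reduced. A non-empty invariant factor of it cannot lie within $\bh'$. It would therefore meet $\bp$ in a proper non-empty factor, which would be invariant by Lemma~\ref{lem-overlap}(2). This is impossible.

Prime words have weight $0$, so we have shown that $Hw\chi=(H-1)+I+H(A-1)$.
\end{proof}

Let $D(x)$ be the generating function of all dominant words by length. By Lemmas~\ref{lem-overlap}(1) and \ref{lem-factor},
\begin{equation}\label{eq-D}
D(x)=B(x)H(y(x),1).
\end{equation}

\begin{lemma}\label{lem-D}
We have $(1-dx)D(x)\to0$ as $x\uparrow1/d$.
\end{lemma}

\begin{proof}
By \eqref{eq-Litt}, $[x^n]D(x)$ is the number of irreducible summands of $V^{\otimes n}$. It suffices to show that this is $o(d^n)$. Fix $N$. At most $d^n/N$ summands have dimension greater than $N$. There are finitely many irreducible representations of dimension at most $N$, and each has multiplicity at most $N\int_T|\chi|^n\,d\lambda=o(d^n)$. Now let $N\to\infty$.
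\end{proof}

The following proposition replaces the numerical estimates of \cite{Sch}. Its last step is the aperiodicity argument of renewal theory \cite{EFP}.

\begin{proposition}\label{prop-zeros}
Let $t\in T$ and $|w_0|\le\tau$. If $A(w_0)=w_0\chi(t)$, then $(w_0/\tau)^p=1$.
\end{proposition}

\begin{proof}
Let $0\le x<1/d$. Since $D(x)$ is finite, \eqref{eq-D} shows that $H(w,t)$ converges absolutely for $|w|<\tau$. The same then holds for $I(w,t)$. We have $A(y(x))-dy(x)=B(x)(1-dx)$, so \eqref{eq-renewal} and \eqref{eq-D} give
\[
I(y(x),1)=1-(1-dx)D(x)<1.
\]
Thus $|I(w,t)|<1$ for $|w|<\tau$, and \eqref{eq-renewal} forces $|w_0|=\tau$. We also obtain $I(\tau,1)\le1$, so $I(\cdot,t)$ is continuous on the closed disk.

Write $w_0=\zeta\tau$, and take $w=\zeta y(x)$. By the hypothesis and \eqref{eq-Aprime},
\[
|A(w)-w\chi(t)|\le2d\,(\tau-y(x))\le2y'(1/d)\,(1-dx).
\]
By \eqref{eq-D}, $|H(w,t)|\le D(x)$. Letting $x\uparrow1/d$ in \eqref{eq-renewal} and using Lemma~\ref{lem-D}, we find that $I(w_0,t)=1$. The absolute values of the terms of this series sum to $I(\tau,1)\le1$. Every term is therefore positive, which means that
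\begin{equation}\label{eq-phase}
\zeta^{|\bu|}t^{\wt\bu}=1\qquad\text{for all }\bu\in\mathcal{I}.
\end{equation}

Let $\mu\in-\mathcal{C}$ be a weight of $V$, and let $\bc$ be a letter of weight $\mu$. If $\bc$ were dominant, it would be invariant, contrary to $b_1=0$. So $\bc\in\mathcal{I}$, and \eqref{eq-phase} gives $\zeta t^\mu=1$. The same conclusion holds for every $W$-conjugate of $t$, because $\chi$ is $W$-invariant. Each weight of $V$ is conjugate to one in $-\mathcal{C}$, so $\zeta t^\mu=1$ for all weights $\mu$ of $V$. Hence $t$ is the scalar $\zeta^{-1}$, and $\zeta^p=1$.
\end{proof}

\subsection{Analytic continuation of $A$}

\begin{proposition}\label{prop-cont}
The function $A$ extends holomorphically to a neighborhood of every point $w_0$ with $|w_0|=\tau$ and $(w_0/\tau)^p\ne1$.
\end{proposition}

\begin{proof}
The formula
\[
C(z)=\int_T\frac{d\lambda(t)}{z-\chi(t)}
\]
extends $C$ holomorphically to the complement of the compact set $\chi(T)$ in the Riemann sphere. By Proposition~\ref{prop-zeros}, $Z$ maps both the disk $\{|w|<\tau\}$ and the point $w_0$ into this complement. The identity theorem gives $C(Z(w))=w$ on the whole disk, and so $C'(Z(w))Z'(w)=1$ for $0<|w|<\tau$.

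By \eqref{eq-Aprime}, $Z$ is continuous at $w_0$ and $Z'$ is bounded near $w_0$. Therefore $C(Z(w_0))=w_0$ and $C'(Z(w_0))\neq0$. The local inverse of $C$ at $Z(w_0)$ extends $Z$, and hence $A$, to a neighborhood of $w_0$.
\end{proof}

\subsection{Singular expansion of $A$}

\begin{proposition}\label{prop-sing}
Set $u=1-\rho w$. There is a power series $\sum_{j,k\ge0}c_{jk}u^j\eta^k$, convergent near $(0,0)$, such that
\begin{equation}\label{eq-Asing}
A(w)=B_0(1-u)+\sum_{j,k\ge0}c_{jk}\,u^{1+j}\left(\frac{\Lambda(u)}{u}\right)^k.
\end{equation}
This formula continues $A$ to all small $u\notin(-\infty,0]$. For all $k\geq0$,
\begin{equation}\label{eq-c0k}
c_{0k}=\frac{B_0\theta}{(\alpha-2)k+1}\binom{(\alpha-1)k}{k}\left(\frac{\gamma_0\theta^{\alpha-1}}{B_0}\right)^k>0.
\end{equation}
In particular, $c_{01}=\gamma_0\theta^\alpha$. If $\alpha>3$, then
\begin{equation}\label{eq-c11}
\frac{c_{11}}{c_{01}}=\frac{\alpha+1}{2}\,\omega\theta^2-1-\frac{\theta\gamma_1}{\gamma_0},\qquad\text{where }\ \omega=\frac1{B_0}\sum_{n\ge0}(n+1)(n+2)\frac{b_n}{d^n}.
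\end{equation}
\end{proposition}

\begin{proof}
First let $w<\tau$ be real and close to $\tau$, and write $Z(w)=d(1+\xi)$. Then $\xi>0$ is small, and the left side of \eqref{eq-Csing} equals $u$. Put $S=\xi/u$ and $\eta=\Lambda(u)/u$. As $u\downarrow0$, we have $S\to\theta$ and $\eta\to0$. Dividing \eqref{eq-Csing} by $u$ gives
\begin{equation}\label{eq-implicit}
1=S\,R(uS)-B_0^{-1}\gamma(-uS)\,S^{\alpha-1}\bigl(\eta+\varepsilon(u,S)\bigr),
\end{equation}
where $\varepsilon(u,S)=(-1)^\alpha u^{\alpha-2}\log S$ if $r$ is even, and $\varepsilon=0$ if $r$ is odd.

Now regard $u$, $\eta$ and $S$ as independent variables. The right side of \eqref{eq-implicit} is holomorphic near $(0,0,\theta)$, and it reduces to $S/\theta$ when $u=\eta=0$. By the implicit function theorem, \eqref{eq-implicit} has a unique solution $S(u,\eta)$ near $\theta$, and this solution is holomorphic. Since
\[
A(w)=wZ(w)=B_0(1-u)(1+uS),
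\]
we obtain \eqref{eq-Asing} for small $u>0$, with $\sum c_{jk}u^j\eta^k=B_0(1-u)S(u,\eta)$. As $\alpha>2$, the quotient $\Lambda(u)/u$ tends to $0$ uniformly as $u\to0$ in the slit plane. The right side of \eqref{eq-Asing} is therefore holomorphic in a slit disk, and it continues $A$ there.

At $u=0$, equation \eqref{eq-implicit} reads
\[
\frac S\theta=1+\frac{\gamma_0\theta^{\alpha-1}}{B_0}\,\eta\left(\frac S\theta\right)^{\alpha-1},
\]
and Lagrange inversion gives \eqref{eq-c0k}.

Finally, let $\alpha>3$. Then $\Lambda(\xi)=o(\xi^2)$ and $\varepsilon=\oh(u^2)$. The left side of \eqref{eq-Csing} is $1-B_0^{-1}\sum b_nd^{-n}(1+\xi)^{-n-1}$, so $R'(0)=-\omega/2$. From \eqref{eq-implicit}, modulo $u^2$, we find
\begin{align*}
S(u,0)&\equiv\theta\left(1+\tfrac12\omega\theta^2u\right),\\
\partial_\eta S(u,0)&\equiv\frac{(\gamma_0-\gamma_1\theta u)\,S(u,0)^{\alpha-1}}{B_0\,(\theta^{-1}-\omega\theta u)}
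\equiv\frac{\gamma_0\theta^\alpha}{B_0}\left(1+\left(\frac{\alpha+1}2\,\omega\theta^2-\frac{\theta\gamma_1}{\gamma_0}\right)u\right).
\end{align*}
Multiplying the last expression by $B_0(1-u)$ gives \eqref{eq-c11}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(c)}\label{sec-coeff}

By part (a), $A(\zeta w)=A(w)$ whenever $\zeta^p=1$. Propositions~\ref{prop-cont} and \ref{prop-sing}, with the compactness of the circle, therefore continue $A$ to a disk of radius greater than $\tau$, slit radially outward from the $p$ points $\zeta\tau$. The series \eqref{eq-Asing} converges, so it can be truncated with an error $\oh(|u|^N)$ for any $N$. By Theorem~\ref{thm-transfer}, the expansion of $a_n$ for $p\mid n$ is $p$ times the sum of the contributions of the individual terms of \eqref{eq-Asing}.

The terms with $k=0$ are polynomials in $w$ and do not contribute. For $k=1$ and large $n$, formula \eqref{eq-power} gives, for both parities of $r$,
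\begin{equation}\label{eq-k1}
[w^n]\,u^j\Lambda(u)=(-1)^j\rho^n\,\frac{\Gamma(\alpha+j)\,\Gamma(n+1-\alpha-j)}{n!}.
\end{equation}
The term $(j,k)=(0,1)$ dominates all the others. It yields
\[
a_n\sim p\,\gamma_0\theta^\alpha\,\Gamma(\alpha)\rho^nn^{-\alpha}=K\theta^\alpha\rho^nn^{-\alpha}.
\]

Suppose that $r$ is odd. The term $(j,k)$ is a constant multiple of $u^{1+j+k(\alpha-2)}$. For even $k$ this is a polynomial. For odd $k$ the exponent lies in $\alpha-1+\mathbb{Z}_{\ge0}$. Hence \eqref{eq-expansion} holds with constant $P_j$.

Suppose that $r$ is even. The term $(j,k)$ is $(-1)^{\alpha k}c_{jk}u^{1+j+k(\alpha-2)}\log^ku$. By \eqref{eq-log}, its contribution is $\rho^nn^{-\alpha-j-(k-1)(\alpha-2)}$ times a series in $1/n$ whose coefficients are polynomials in $\log n$ of degree at most $k-1$. This proves \eqref{eq-expansion} and the bound on the degrees. Only the term $(0,k)$ contributes to the coefficient of $(\log n)^{k-1}$ in $P_{(k-1)(\alpha-2)}$. That coefficient is non-zero, by \eqref{eq-c0k} and \eqref{eq-log}. For $k=2$ it equals
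\[
-\frac{2\,(2\alpha-3)!\;p\,c_{02}}{K\theta^\alpha},\qquad\text{where }\ c_{02}=\frac{(\alpha-1)\gamma_0^2\theta^{2\alpha-1}}{B_0}.
\]
Substituting $\gamma_0=K/(p\,(\alpha-1)!)$ gives \eqref{eq-firstlog}. \qed

\medskip
When $\alpha>3$, only the terms $(0,1)$ and $(1,1)$ affect $P_1$. By \eqref{eq-k1}, $P_1=\frac12\alpha(\alpha-1)-\alpha c_{11}/c_{01}$. Using \eqref{eq-c11} and \eqref{eq-basym}, we can write this as
\begin{equation}\label{eq-P1}
P_1=\theta\beta+\frac{\alpha(\alpha+1)}2\left(1+\theta-\omega\theta^2\right).
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}(d)}

By the Weyl integration formula, $B$ is the constant term, in the torus variables, of a Laurent polynomial divided by $1-x\chi(t)$. It is therefore D-finite, by Lipshitz's theorem on diagonals \cite{Lip}. If $r=1$, then $B$ is algebraic \cite[Section 2]{BTWZ}, and so is $A$.

Let $r\ge2$. By Theorem~\ref{thm-criterion}, it suffices to show that $C$ is transcendental. If $r$ is even, this follows from the logarithm in \eqref{eq-Csing}. Suppose that $r$ is odd and $C$ is algebraic. Since the $b_n$ are rational, $C$ is algebraic over $\mathbb{Q}(z)$, so its Puiseux coefficients at $z=d$ are algebraic numbers. By \eqref{eq-Csing}, the coefficient of $\xi^{\alpha-1}$ in $C(d(1+\xi))$ is
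\[
\pm\frac{\pi\gamma_0}{d}=\pm\frac{\pi K}{p\,d\,\Gamma(\alpha)}.
\]
Now $K\pi^{r/2}$ is algebraic and $\Gamma(\alpha)/\sqrt\pi$ is rational. The coefficient is thus a non-zero algebraic multiple of $\pi^{(1-r)/2}$. As $r\geq3$, this contradicts the transcendence of $\pi$. \qed

\subsection{Proof of Corollary~\ref{cor-G2}}

Here $d=\alpha=7$, $r=2$ and $p=1$. We use the recurrence for $b_n$ conjectured by Mihailovs and proved in \cite{BTWZ}. In terms of $\hat b_n=b_n/7^n$, with $\hat b_n=0$ for $n<0$, it states that for $n\ge1$,
\begin{multline}\label{eq-rec}
49(n+5)(n+6)\hat b_n=(28n^2+42n-70)\hat b_{n-1}\\+(19n^2-n-18)\hat b_{n-2}+(2n^2-6n+4)\hat b_{n-3}.
\end{multline}
The asymptotic expansion of $b_n$ gives
\[
\frac{\hat b_{n-k}}{\hat b_n}=1+\frac{7k}n+\frac{28k^2+\beta k}{n^2}+\oh(n^{-3}).
\]
Divide \eqref{eq-rec} by $\hat b_n$ and compare constant terms. We get $1470=3486+72\beta$, so $\beta=-28$.

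Put $N_j=\sum_{n\geq0}n^j\hat b_n$, which is finite for $j\le5$. Sum \eqref{eq-rec} over $n\geq1$, first as it stands and then after multiplication by $n$. The results are
\[
12N_1+47N_0=49,\qquad 72N_2+286N_1=31N_0.
\]
Since $N_0=B_0=7/\rho$, it follows that
\[
\frac1\theta=\frac{N_1+N_0}{N_0}=\frac{7(\rho-5)}{12},\qquad \omega=\frac{N_2+3N_1+2N_0}{N_0}=\frac{245(11-\rho)}{432}.
\]
Formula \eqref{eq-P1} becomes $P_1=28(1-\omega\theta^2)$, which is the stated value of $c_1$. By Theorem~\ref{thm-main}(c), we have $M=K\theta^7$, the polynomials $P_1,\dots,P_4$ are constant, and $P_5,\dots,P_9$ have degree at most one. The leading coefficient of $P_5$ is
\[
-\frac{924M}{\theta B_0}=-77\rho(\rho-5)M.
\]
The last assertion of the corollary is Theorem~\ref{thm-main}(d). \qed

\subsection{Examples}

\begin{example}[Connected matchings]
Let $G$ be the compact symplectic group acting on $\CC^{2k}$. Then $b_{2n}$ is the number of perfect matchings of $2n$ points on a line with no $k+1$ pairwise crossing arcs \cite{Sun,CDDSY}. Split such a matching along the component of its crossing graph that contains the first point. This gives \eqref{eq-main}, so $a_{2n}$ counts the matchings whose crossing graph is connected. Here $d=2k$, $r=k$, $p=2$ and $\alpha=k^2+k/2$. For every $k\ge2$, Theorem~\ref{thm-main} gives
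\[
a_{2n}\sim K\theta^\alpha\,\frac{\rho^{2n}}{(2n)^{k^2+k/2}},\qquad \rho=\frac{2k}{B(1/(2k))},
\]
and the sequence satisfies no linear recurrence with polynomial coefficients. The case $k=2$ is the one studied in \cite{Zhao19,Zhao26}. The cases $k\ge3$ give the asymptotics of the skeleton matchings considered in \cite[Section 4.5.2]{Zhao19}.
\end{example}

\begin{example}[Ballot sequences]
Let $SU(m)$ act on $\CC^m$. The invariant words are the ballot sequences in $m$ letters in which all letters occur equally often. The prime words are the non-empty ones that have no proper non-empty factor of the same kind. For $m=2$ the only prime word is $12$, so $A(w)=1+w^2$, while $\rho=1$. For every $m\ge3$, the number of prime words of length $mn$ is asymptotic to a positive constant times $\rho^{mn}n^{-(m^2-1)/2}$. Its expansion contains logarithms exactly when $m$ is odd.
\end{example}

\appendix
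\section{Appendix}

We use the transfer theorem of Flajolet and Odlyzko \cite{FO} in the following special case; see also \cite[Theorems VI.3 and VI.5]{FS}.

\begin{theorem}\label{thm-transfer}
Let $f$ be holomorphic in a disk centered at $0$ of radius greater than $\tau$, slit radially outward from the points $\zeta\tau$ with $\zeta^p=1$. Suppose that $f(\zeta w)=f(w)$ for these $\zeta$. Put $u=1-w/\tau$, and suppose that
\[
f(w)=f_0(w)+\oh(|u|^N)\qquad\text{as }w\to\tau,
\]
where $f_0$ is a finite linear combination of functions $u^s\log^ku$ with $s\geq0$ and $k\in\mathbb{Z}_{\geq0}$. Then, for $p\mid n$,
\[
[w^n]f=p\,[w^n]f_0+\oh(\tau^{-n}n^{-N-1}).
\]
\end{theorem}

The coefficients of the basic functions are given by
\begin{equation}\label{eq-power}
[w^n](1-w)^s=\frac{\Gamma(n-s)}{\Gamma(-s)\,n!}\qquad(n>s)
\end{equation}
and by the derivatives of this formula with respect to $s$. At an integer $s=m\ge0$, the function $1/\Gamma(-s)$ has a simple zero with derivative $(-1)^{m+1}m!$. Hence, for $k\ge1$,
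\begin{equation}\label{eq-log}
[w^n](1-w)^m\log^k(1-w)\sim\frac1{n^{m+1}}\sum_{i\ge0}\frac{Q_i(\log n)}{n^i},
\end{equation}
where the $Q_i$ are polynomials of degree at most $k-1$, and the coefficient of $(\log n)^{k-1}$ in $Q_0$ is $(-1)^{m+k}\,k\,m!$. See \cite[Section VI.2]{FS}.

\end{document}
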